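\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\HD}{{\mathrm{HD}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\dep}{depth}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\title{Convex sets that meet on a surface:\\ $(p,q)$-theorems for $q\le d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every $d$ members of a family of convex bodies in $\R^d$ have a common point on a fixed convex surface. Then the family can be pierced by a number of points that depends only on $d$.

More generally, for every set $X\subset\R^d$ we determine the values of $q$ for which a fractional Helly theorem holds for the $q$-tuples that meet in $X$: They are exactly those for which $X$ does not contain arbitrarily large $q$-dimensional grids. Each of these values also gives a $(p,q)$-theorem.

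If $X$ is an algebraic variety of dimension $k$, then a $(p,q)$-theorem holds if and only if $q>k$, and $O(p^{k(q-1)/(q-k)+\delta})$ points suffice for every $\delta>0$. Thus, both the threshold and the exponent are independent of $d$.
\end{abstract}

\section{Introduction}

Consider a finite family\footnote{Members may be repeated. By a \emph{convex body} we mean a nonempty compact convex set.} $\cS$ of convex bodies in $\R^d$. A \emph{transversal} for $\cS$ is a set of points that contains a point of each body. The \emph{$(p,q)$-condition} asks that every choice of $p$ bodies include $q$ with a common point. Answering a question of Hadwiger and Debrunner~\cite{HD}, Alon and Kleitman~\cite{AK} proved that, for $p\ge q\ge d+1$, this condition guarantees a transversal of size at most some constant $\HD_d(p,q)$. For $q\le d$ no such constant exists, as generic hyperplanes show.

\paragraph{The Alon--Kleitman method.} The restriction on $q$ enters the proof through the \emph{fractional Helly theorem}~\cite{KL}: If an $\alpha$-fraction of the $(d+1)$-tuples of $\cS$ intersect, then some point lies in a $\beta$-fraction of $\cS$, where $\beta=\beta(d,\alpha)>0$. The rest of the proof, which combines linear-programming duality with weak $\eps$-nets~\cite{ABFK}, gives the following (see~\cite[Chapter~10]{mat_DG}).

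\begin{lemma}[Alon and Kleitman]\label{lem_AK}
Suppose that, for every sufficiently large multiset of members of $\cS$, some point lies in a $\beta$-fraction of the multiset. Then $\cS$ has a transversal whose size is bounded in terms of $d$ and $\beta$.
\end{lemma}

\paragraph{Known bounds.} For fixed $q>d$, Keller, Smorodinsky and Tardos~\cite{KST} showed that $\HD_d(p,q)\le p^{d(q-1)/(q-d)+o(1)}$. Rubin's weak $\eps$-nets~\cite{Rubin2,Rubin} lower the leading factor $d$ in the exponent to about $d-1/2$. From below, Keller~\cite{Keller} recently obtained the exponent $(q-1)/(q-d)$, and Bhore, Browne and Zheng~\cite{BBZ} obtained an exponent of order $\sqrt d$ for every $q$.

\paragraph{Related work.} Most $(p,q)$-theorems with $q\le d$ restrict the bodies themselves, which are assumed, for example, to be homothets, or to have small union complexity; see~\cite{Eckhoff,KST}. Alternatively, one can leave the bodies arbitrary and restrict the place where they intersect. Govindarajan and Nivasch~\cite{GN} proved a $(p,2)$-theorem for bodies that meet on a convex curve, with a transversal of size $O(p^8)$ in the plane and $O(p^{d^3/2+O(d^2)})$ in $\R^d$. This is the earlier result closest to ours.

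Intersections inside a prescribed set $X$ have also been studied when $X$ is the integer lattice~\cite{BM}, or another closed set of finite Helly number~\cite{AW}; there the results are for $q=d+1$. If $X$ is a $k$-dimensional variety and the bodies are semialgebraic of bounded complexity, then Matou\v sek's theorem for families of bounded VC-dimension~\cite{mat_VC} applies with $q=k+1$.

\subsection{Our results}

Fix a set $X\subset\R^d$. We say that some bodies \emph{meet in $X$} if they have a common point that belongs to $X$. The family $\cS$ satisfies the \emph{$(p,q)$-condition in $X$} if every choice of $p$ bodies includes $q$ that meet in $X$.

We do not require the piercing points to lie in $X$, and for a good reason. Assign a different point of the unit sphere to each $q$-subset of $[n]=\{1,\ldots,n\}$, and let the $i$-th body be the convex hull of the points whose subsets contain $i$. Every $q$ bodies meet in the sphere, but no point of the sphere lies in more than $q$ of them.

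\begin{problem}\label{prob_threshold}
For which $X$ and $q$ is there a fractional Helly theorem, and hence a $(p,q)$-theorem, for the $q$-tuples that meet in $X$?
\end{problem}

\begin{problem}\label{prob_size}
If $X$ is a $k$-dimensional algebraic variety, is there a transversal of size polynomial in $p$, with an exponent that does not depend on $d$?
\end{problem}

We have not seen these questions in print in this generality. As far as we know, the first one was unanswered even for triples that meet on a sphere in $\R^3$. We settle both.

A \emph{$k$-array of side $N$} is a collection of points $x_a\in\R^d$ indexed by $a\in[N]^k$. We call it a \emph{$k$-grid} if, for every direction $c\in[k]$ and every $t\in[N-1]$, some hyperplane strictly separates the points with $a_c\le t$ from those with $a_c>t$. The hyperplanes need not be parallel. The \emph{grid dimension} $\gdim X$ is the largest $k$ such that $X$ contains $k$-grids of every side (and $0$ if there is no such $k$).\footnote{The definition resembles that of dp-rank in model theory.} The points of a grid lie in distinct cells of an arrangement of fewer than $kN$ hyperplanes, so $\gdim X\le\gdim\R^d=d$.

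\begin{theorem}\label{thm_main}
Let $X\subset\R^d$ be arbitrary, and let $q\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $q>\gdim X$, so that for some $N$ the set $X$ contains no $q$-grid of side $N$. If an $\alpha$-fraction of the $q$-tuples of $\cS$ meet in $X$, then some point of $\R^d$ lies in a $\beta$-fraction of $\cS$, where $\beta=\beta(d,q,N,\alpha)>0$. If $\cS$ satisfies the $(p,q)$-condition in $X$, then it has a transversal whose size is bounded in terms of $d$, $p$ and $N$.
\item[(b)] Suppose that $q\le\gdim X$. Then there are arbitrarily large families in which at least a $q!/q^q$-fraction of the $q$-tuples meet in $X$, although no point lies in more than $q$ bodies.
\end{enumerate}
\end{theorem}

Call $X$ \emph{$j$-neighborly} if, for all finite sets $\sigma\subset Y\subset X$ with $|\sigma|\le j$, some affine function vanishes on $\sigma$ and is positive on $Y\setminus\sigma$. The vertex set of a $j$-neighborly polytope is an example.

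\begin{corollary}\label{cor_convex}
Let $d\ge2$. The conclusions of Theorem~\ref{thm_main}(a) hold, with constants independent of $X$, in the following cases:
\begin{enumerate}
\item[(a)] $X$ is the boundary of a convex body, and $q=d$.
\item[(b)] $X$ is $j$-neighborly, where $1\le j\le d/2$, and $q=d-j+1$.
\end{enumerate}
In both cases the fractional Helly statement becomes false if $q$ is decreased.
\end{corollary}

The constants in Theorem~\ref{thm_main} come from Ramsey's theorem, and they are enormous. For varieties, a different argument gives polynomial bounds. A \emph{variety of degree $\Delta$} will mean the zero set in $\R^d$ of a real polynomial of degree at most $\Delta$, and its dimension is the real dimension.

\begin{theorem}\label{thm_variety}
Let $X\subset\R^d$ be a variety of dimension $k\ge1$ and degree $\Delta$, let $q>k$, and let $\delta>0$.
\begin{enumerate}
\item[(a)] If an $\alpha$-fraction of the $q$-tuples of $\cS$ meet in $X$, then some point lies in an $\Omega(\alpha^{1/(q-k)+\delta})$-fraction of $\cS$.
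\item[(b)] If $\cS$ satisfies the $(p,q)$-condition in $X$, then it has a transversal of size $O(p^{k(q-1)/(q-k)+\delta})$.
\end{enumerate}
The implied constants depend only on $d$, $\Delta$, $q$ and $\delta$.
\end{theorem}

For every variety, the condition $q>k$ is necessary in both parts, and the exponent $1/(q-k)$ is optimal (Section~\ref{sec_lower}). For algebraic curves, such as the circle and the moment curve, part~(b) gives the nearly linear bound $O(p^{1+\delta})$.

\section{The threshold}

The plan is to reduce Theorem~\ref{thm_main} to a statement about arrays, and then to bring every array into a normal form in which the statement can be read off.

The \emph{slices} of an array in direction $c$ are the sets $\{x_a\mid a_c=t\}$. A \emph{subarray} is the restriction to a product $A_1\times\cdots\times A_k$ of sets of equal size, each renumbered in increasing order. Subarrays of grids are grids. We write $\bar t$ for the diagonal index $(t,\ldots,t)$, and $f(a)$ for $f(x_a)$.

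Put $\Lambda=4d^2$. Call a $k$-array \emph{stretched} if it lies in a flat $F$, of some dimension $e$, and there are a basis $y_0,\ldots,y_e$ of the affine functions on $F$ and \emph{labels} $\ell(1),\ldots,\ell(e)\in[k]$ such that the $y_m$ are positive on the array, and the ratios $R_m=y_m/y_{m-1}$ satisfy
\begin{equation}\label{eq_stretch}
R_m(b)\ge\Lambda R_m(a)\qquad\text{whenever } a_{\ell(m)}<b_{\ell(m)}.
\end{equation}
For $k=e$ and distinct labels, this is a relative of the stretched grid of Bukh, Matou\v sek and Nivasch~\cite{BMN}.

Our first step is to show that stretched subarrays are unavoidable. For sequences, that is, for $k=1$, results of this kind are due to Bukh, Loh and Nivasch~\cite{BLN} and to P\'or~\cite{Por}.

\begin{lemma}\label{lem_ramsey}
For all $d$, $k$ and $n$ there is an $N$ such that every $k$-array of side $N$ in $\R^d$ has a stretched subarray of side $n$.
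\end{lemma}

\begin{proof}
Write $a<b$ if $a_c<b_c$ for all $c$, and call a sequence $a^1<\cdots<a^s$ an \emph{$s$-chain}. We use two known facts. In each of them, the side of the subarray can be prescribed, provided that the original side is large enough in terms of the parameters.
\begin{itemize}
\item If the $s$-chains are colored with two colors, then in some subarray they all have the same color. This is the product Ramsey theorem~\cite[Section~5.1]{GRS}, since an $s$-chain is a $k$-tuple of $s$-sets.
\item For every real function $f$ on the indices there are a subarray, a direction $c$ and a sign such that, on the subarray, $a_c<b_c$ implies $\pm f(a)\le\pm f(b)$. This follows, after breaking ties, from the theorem of Fishburn and Graham~\cite{FG} that an injective function is lexicographically monotone on some subarray.
\end{itemize}
We will pass to a subarray a bounded number of times, always keeping the side large.

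Make affine independence constant on the $s$-chains, for each $s\le d+2$. Let $e+1$ be the largest length of the independent chains, and let $F$ be the affine hull of the first $e+1$ diagonal points. Every index with all entries above $e+1$ extends these points to a dependent chain. So, after deleting the first $e+1$ values in each direction, the array lies in $F$, which we identify with $\R^e$. If $e=0$ we take $y_0=1$ and stop. Otherwise, let $[a^0,\ldots,a^e]$ denote the determinant of the vectors $(1,x_{a^i})$. It is nonzero on chains. By passing to a subarray and choosing the orientation of $F$, we make it positive on all chains.

Fix $m\in[e]$, and consider an $(e+3)$-chain $(U,u,a,b,v,V)$, where $U$ consists of $m-1$ indices and $V$ of $e-m$ indices. Abbreviate $[U,s,t,V]$ to $\langle st\rangle$, and define the cross-ratio
\[
\chi(u,a,b,v)=\frac{\langle ub\rangle\langle av\rangle}{\langle ua\rangle\langle bv\rangle}
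=1+\frac{\langle uv\rangle\langle ab\rangle}{\langle ua\rangle\langle bv\rangle}>1,
\]
where the second equality is the Pl\"ucker relation. If we place a chain of five indices, named $1,\ldots,5$, between $U$ and $V$, then
\[
\bigl(\chi(1,2,3,4)-1\bigr)\bigl(\chi(2,3,4,5)-1\bigr)
=\frac{\langle 14\rangle\langle 25\rangle}{\langle 12\rangle\langle 45\rangle}=\chi(1,2,4,5)>1.
\]
Hence every subarray of side $e+4$ has a chain with $\chi\ge2$. Coloring chains according to whether $\chi\ge2$, we can therefore assume that $\chi\ge2$ for all chains and all $m$.

Let $u^1<\cdots<u^e$ be the first $e$ diagonal indices, and $v^1<\cdots<v^e$ the last $e$. For $0\le m\le e$ define the affine function
\[
y_m(x)=[u^1,\ldots,u^m,\,x,\,v^{m+1},\ldots,v^e].
\]
Keep only the indices $a$ with $u^e<a<v^1$. On these, every $y_m$ is positive. The $y_m$ form a basis, because $y_m$ vanishes at $u^1,\ldots,u^m$ but not at the next diagonal index. Moreover, for $a<b$,
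\begin{equation}\label{eq_double}
R_m(b)/R_m(a)=\chi(u^m,a,b,v^m)\ge2,
\end{equation}
where $U=(u^1,\ldots,u^{m-1})$ and $V=(v^{m+1},\ldots,v^e)$.

Now apply the second fact to $R_1,\ldots,R_e$ in turn, and let $\ell(m)$ be the direction obtained for $R_m$. By~\eqref{eq_double}, the sign is positive. Let $s=\lceil\log_2\Lambda\rceil+2$. If $a_{\ell(m)}=t$ and $b_{\ell(m)}\ge t+s$, then
\[
R_m(b)\ge R_m(\overline{t+s-1})\ge 2^{s-2}R_m(\overline{t+1})\ge\Lambda R_m(a).
\]
Keeping every $s$-th value in each direction, we obtain~\eqref{eq_stretch}.
\end{proof}

Next, we show that the labels decide how the slices intersect.

\begin{lemma}\label{lem_dichotomy}
Consider a stretched $k$-array of side at least $2d+1$.
\begin{enumerate}
\item[(a)] If every direction occurs as a label, then the array is a grid.
\item[(b)] If the direction $c$ does not occur as a label, then the convex hulls of all the slices in direction $c$ have a common point.
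\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell(m)=c$ then, by~\eqref{eq_stretch}, for each $t$ there is a $\theta$ such that $y_m-\theta y_{m-1}$ is negative where $a_c\le t$ and positive where $a_c>t$. Extending this function from $F$ to $\R^d$ proves~(a).

For~(b), define positive numbers $z_0=1$ and $z_m=z_{m-1}R_m(\overline{2m})$ for $m\in[e]$. Since the constant function $1$ is a combination of the $y_m$, at most one point $x\in F$ has $(y_0(x),\ldots,y_e(x))$ proportional to $z=(z_0,\ldots,z_e)$. It suffices to find such a point in the hull of each slice $a_c=t$.

For $0\le i\le e$, let $b^i$ be the index whose $c$-th entry is $t$ and whose other entries are $2i+1$. As $c$ is not a label, \eqref{eq_stretch} gives $R_m(b^i)\ge\Lambda z_m/z_{m-1}$ for $m\le i$, and $R_m(b^i)\le\Lambda^{-1}z_m/z_{m-1}$ for $m>i$. Consequently,
\[
M_{mi}:=\frac{y_m(b^i)/z_m}{y_i(b^i)/z_i}\le\Lambda^{-|m-i|}.
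\]
Thus $M=I+E$, where $E$ is nonnegative with row sums at most $2/(\Lambda-1)<1$. The map $\lambda\mapsto\mathbf 1-E\lambda$ is a contraction of $[0,1]^{e+1}$, and its fixed point satisfies $M\lambda=\mathbf 1$. This expresses $z$ as a nonnegative combination of the vectors $(y_0(b^i),\ldots,y_e(b^i))$. Normalizing the coefficients gives the required convex combination of the points $x_{b^i}$.
\end{proof}

The last step is to trade many intersecting $q$-tuples for many intersecting $(d+1)$-tuples by supersaturation, as B\'ar\'any and Matou\v sek~\cite{BM} did for the lattice.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For~(b), take the convex hulls of the $qN$ slices of a $q$-grid of side $N$ in $X$. Any $q$ of them that have different directions meet in $X$, which gives $N^q\ge(q!/q^q)\binom{qN}{q}$ tuples. Hulls with the same direction are disjoint, so no point lies in more than $q$.

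For~(a), let $N_1$ be a side that, by Lemma~\ref{lem_ramsey}, guarantees a stretched subarray of side $\max\{N,2d+1\}$ in every $q$-array. Let $n=|\cS|$. We can assume that $n$ is large, by making $\beta$ small. Consider the hypergraph of the $q$-tuples that meet in $X$. By the theorem of Erd\H os and Simonovits~\cite{ES}, a $q$-uniform hypergraph of density $\alpha$ contains $\Omega(n^{qN_1})$ copies of the complete $q$-partite hypergraph with parts of size $N_1$.

Given such a copy, choose a common point in $X$ for each of its edges. These points form a $q$-array, and each slice lies in the corresponding body. The stretched subarray is not a grid, so Lemma~\ref{lem_dichotomy} provides $d+1$ bodies of the copy that have a common point. Each $(d+1)$-tuple belongs to $O(n^{qN_1-d-1})$ copies. Hence $\Omega(n^{d+1})$ of the $(d+1)$-tuples intersect, and the fractional Helly theorem gives the first assertion.

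Now let $\cS$ satisfy the $(p,q)$-condition in $X$. Fewer than $p$ bodies miss $X$; we pierce them individually and discard them. The remaining family has the following property:
\begin{equation}\label{eq_seq}
\text{every sequence of $pq$ members has $q$ terms that meet in $X$,}
\end{equation}
since the sequence contains either $p$ different members or $q$ copies of one. By averaging, in every multiset of at least $pq$ members, at least a $1/\binom{pq}{q}$-fraction of the $q$-tuples meet in $X$. The first assertion and Lemma~\ref{lem_AK} complete the proof.
\end{proof}

\subsection{Convex surfaces and neighborly sets}

To apply Theorem~\ref{thm_main}, we show that a grid of small codimension has a few points that lie on no common proper face.

\begin{lemma}\label{lem_faces}
Consider a stretched $k$-grid of side $4d+1$, with $k\ge1$ and with flat $F$ of dimension $e$. Then $k\le e$, and the grid contains $e-k+1$ points with the following property: An affine function that vanishes at these points, and is nonnegative on the grid, vanishes on all of $F$.
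\end{lemma}

\begin{proof}
By Lemma~\ref{lem_dichotomy}(b), every direction is a label. So $k\le e$, and exactly $e-k$ terms of the sequence $\ell(1),\ldots,\ell(e)$ repeat an earlier term.

Let $f=\sum f_my_m$ be nonzero on $F$ and nonnegative on the grid. Put $T_m=|f_m|y_m$, and let $g(t)$ be an $m$ that maximizes $T_m(\bar t)$. By~\eqref{eq_stretch}, $g$ is nondecreasing. We claim that, if $3\le t\le 4d-1$ and $f(\bar t)=0$, then two of the labels $\ell(m)$ with $g(t-2)<m\le g(t+2)$ coincide. For $t=3,7,11,\ldots$ these ranges are disjoint, so $f$ vanishes at no more than $e-k$ of the corresponding diagonal points, and the lemma follows.

To prove the claim, let $L=g(t-2)$ and $L'=g(t+2)$. For every $a\in\{t-1,t,t+1\}^k$, comparison with $\overline{t-2}$ and $\overline{t+2}$ gives
\begin{equation}\label{eq_outside}
T_m(a)\le T_L(a)/\Lambda\quad(m<L),\qquad T_m(a)\le T_{L'}(a)/\Lambda\quad(m>L').
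\end{equation}
Since $f(\bar t)=0$, there is an $i$ with $f_i<0$ and $T_i(\bar t)\ge\max_mT_m(\bar t)/e$. By~\eqref{eq_outside}, $L\le i\le L'$.

Suppose that the labels $\ell(L+1),\ldots,\ell(L')$ are distinct. Then we can define an index $a$ by setting $a_{\ell(m)}=t+1$ for $L<m\le i$, and $a_{\ell(m)}=t-1$ for $i<m\le L'$, with all other entries equal to $t$. For every $m\ne i$ in $[L,L']$, moving from $\bar t$ to $a$ divides $T_m/T_i$ by at least $\Lambda$, so $T_m(a)\le(e/\Lambda)T_i(a)$. By~\eqref{eq_outside}, the same bound holds outside $[L,L']$. As $e^2<\Lambda$, the negative term $f_iy_i(a)$ outweighs all the others together. Thus $f(a)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_convex}]
If $X$ contains a $k$-grid whose side is large enough in terms of $d$ and $k$, then it contains a grid as in Lemma~\ref{lem_faces}. In case~(a), $k=d$ would give $F=\R^d$ and a point of $X$ without a supporting hyperplane. In case~(b) we must have $e-k+1>j$, and so $k\le d-j$. Hence Theorem~\ref{thm_main}(a) applies, with $N$ depending only on $d$.

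For sharpness it suffices, by the proof of Theorem~\ref{thm_main}(b), to construct $j$-neighborly $k$-grids of every side $N$, where $k=d-j$. (For $j=1$ they lie on convex surfaces, and grids of lower dimension are obtained as slices.) For each $c\le j$, choose an injection $r_c\colon[N]^k\to\mathbb N$ such that $a_c<b_c$ implies $r_c(a)<r_c(b)$. Let $s_c(a)=M_c^{r_c(a)}$, with $M_c\ge2$, and put
\[
x_a=\bigl(s_1(a),s_1(a)^2,\ldots,s_j(a),s_j(a)^2,\,a_{j+1},\ldots,a_k\bigr)\in\R^d.
\]
This is a grid. We choose $M_1,\ldots,M_j$ successively so that, for every set $\sigma$ of $i$ indices, some affine function $f_\sigma$ of the first $2i$ coordinates vanishes on $\sigma$ and is positive at the other indices. Start with $f_\emptyset=1$. Given $\sigma$, let $b\in\sigma$ maximize $s_i$, let $f=f_{\sigma\setminus\{b\}}$ and $u=s_i/s_i(b)$, and put $h=f+f(b)(u^2-2u)$. Then $h(b)=0$, and $h<0$ on the rest of $\sigma$. At every index outside $\sigma$ we have $u\ge M_i$ or $u\le1/M_i$, so $h$ is positive there if $M_i$ is large. Adding to $h$ suitable positive multiples of the functions $f_{\sigma\setminus\{a\}}$, for $a\in\sigma\setminus\{b\}$, gives $f_\sigma$.
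\end{proof}

\section{Polynomial bounds for varieties}

To prove Theorem~\ref{thm_variety}, we cut $X$ into a constant number of parts. A body either contains one of a few prepared points or is confined to a small fraction of the parts, and in the second case we recurse. A dichotomy of this kind is used for curves in~\cite{GN}. Our prepared points are the centerpoints from the weak $\eps$-net construction of Matou\v sek and Wagner~\cite{MW}.

\begin{lemma}\label{lem_partition}
Let $X\subset\R^d$ be a variety of dimension $k\ge1$ and degree $\Delta$, let $\mu$ be a finitely supported measure on $X$, and let $r\ge2$. There are a variety $X_0\subset X$ of dimension less than $k$, a partition of $\operatorname{supp}\mu\setminus X_0$ into parts $P_1,\ldots,P_u$, a finite set $Z\subset\R^d$, and a positive integer $s\le Cr^{1-1/k}$, such that:
\begin{enumerate}
\item[(a)] $\mu(P_i)\le\mu(X)/r$ for every $i$.
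\item[(b)] For every $s$ parts there is a point $z\in Z$ such that each closed halfspace containing $z$ contains one of these parts entirely.
\end{enumerate}
Here $C$ depends only on $d$ and $\Delta$, while $u$, $|Z|$ and the degree of $X_0$ are bounded in terms of $d$, $\Delta$ and $r$.
\end{lemma}

\begin{proof}
Choose a linear map $\phi\colon\R^d\to\R^k$ that has finite fibers on $X$; it exists by repeated use of the good directions lemma~\cite[Chapter~7]{vdD}. By the polynomial partitioning theorem of Guth and Katz~\cite{GK}, whose proof applies unchanged to weighted points, there is a nonzero polynomial $f$ on $\R^k$, of degree $O(r^{1/k})$, such that each connected component of $\{f\ne0\}$ carries at most a $1/r$-fraction of the image of $\mu$. Let $X_0=X\cap\{f\circ\phi=0\}$. Its dimension is less than $k$, since the fibers are finite. Call the connected components of $X\setminus X_0$ \emph{cells}, and let the parts be their nonempty intersections with $\operatorname{supp}\mu$. Then~(a) holds.

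Barone and Basu~\cite{BB} proved that, if we remove the zeros of a polynomial of degree at most $D\ge1$ from a variety of bounded degree and real dimension $k'$, then $O(D^{k'})$ components remain. So there are $O(r)$ cells, and a hyperplane $H$ with $\dim(X\cap H)<k$ meets at most $C'r^{1-1/k}$ of them, where $C'=C'(d,\Delta)\ge1$. Let $s$ be the least integer above $(d+1)C'r^{1-1/k}$. Pick one representative in each part, and let $Z$ contain a centerpoint of each set of $s$ representatives.

A closed halfspace containing such a centerpoint contains at least $s/(d+1)$ of the $s$ representatives. Push its boundary slightly outwards, without reaching new points of $\operatorname{supp}\mu$, to a hyperplane $H$ with $\dim(X\cap H)<k$. This is possible, as only finitely many parallel hyperplanes meet $X$ in dimension $k$. One of the representatives in the halfspace belongs to a cell that $H$ misses, and so its whole part lies in the halfspace.
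\end{proof}

For the rest of the proof, fix integers $q>k\ge1$ and a real number $\kappa$ with $k<\kappa<k+1$. We apply Lemma~\ref{lem_partition} to varieties of dimension at most $k$, always with $r=r(d,\Delta,\kappa)$ so large that $2s\le r^{1-1/\kappa}$. Both of our recursions end with the same computation.

\begin{observation}\label{obs_sum}
Let $m>0$, and suppose that nonnegative numbers $m_i$, $n_i$ satisfy $m_i\le m/r$, $m_i\le An_i^\kappa$, $\sum m_i\ge m/2$ and $\sum n_i\le sn$. Then $m\le An^\kappa$.
\end{observation}

\begin{proof}
We have $m_i\le(m/r)^{1-1/\kappa}A^{1/\kappa}n_i$. Summing over $i$ and using $2s\le r^{1-1/\kappa}$, we get $m\le m^{1-1/\kappa}A^{1/\kappa}n$.
\end{proof}

For each tuple of bodies that meets in $X$, we fix a common point in $X$ and call it the \emph{witness} of the tuple.

\begin{proof}[Proof of Theorem~\ref{thm_variety}(a)]
Suppose that no point lies in more than $t$ of $n$ bodies. We show that, if $\dim X\le k$, then every set of $q$-tuples that meet in $X$ has size
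\begin{equation}\label{eq_count}
m\le Bt^{q-\kappa}n^\kappa,
\end{equation}
where $B$ depends only on $d$, $\Delta$, $\dim X$, $q$ and $\kappa$. Taking $m\ge\alpha\binom nq$ and $\kappa$ close to $k$ then finishes the proof.

We use induction on $\dim X$, then on $q$, and then on $m$. If $n\le t$, then~\eqref{eq_count} follows from $m\le n^q$, so let $n>t$. If $X$ is finite, then its size is bounded in terms of $d$ and $\Delta$, and $m\le|X|t^q$. Otherwise, apply Lemma~\ref{lem_partition} to the witnesses, counted with multiplicity.

Call a tuple \emph{exceptional} if its witness lies in $X_0$, or if one of its bodies meets $Z$. By induction on the dimension, $O(t^{q-\kappa}n^\kappa)$ tuples are of the first kind. At most $t|Z|$ bodies meet $Z$, and $O(t^{q-1-\kappa}n^\kappa)$ of the $(q-1)$-tuples meet in $X$; this holds by induction if $q-1>k$, and by the trivial bound $n^k$ if $q-1=k$. Altogether there are at most $B't^{q-\kappa}n^\kappa$ exceptional tuples, where $B'$ does not depend on $B$. Taking $B\ge2B'$, we can assume that they are fewer than $m/2$.

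Let $m_i$ be the number of non-exceptional tuples with witness in $P_i$, and let $n_i$ be the number of bodies that occur in them. By Lemma~\ref{lem_partition}(b) and the separation theorem, a body that avoids $Z$ meets fewer than $s$ parts. Hence $\sum n_i\le sn$. Since $m_i\le m/r<m$, induction gives $m_i\le Bt^{q-\kappa}n_i^\kappa$, and Observation~\ref{obs_sum} gives~\eqref{eq_count}.
\end{proof}

\subsection{The size of the transversal}

The point found in part~(a) need not lie in $X$. If we now applied Lemma~\ref{lem_AK}, we would need a weak $\eps$-net in $\R^d$, and $d$ would reappear in the exponent. We avoid weak $\eps$-nets by finding points that lie deep inside the bodies.

The \emph{depth} $\dep(z,\mu)$ of a point $z$ in a measure $\mu$ is the least measure of a closed halfspace containing $z$. From now on, tuples are ordered and may contain repetitions. Let $\pi$ assign nonnegative weights to the $q$-tuples that meet in $X$. For a body $S$, define a measure $\pi_S$ on $S$ by placing mass $\pi(T)$ at the witness of $T$, for every tuple $T$ in which $S$ occurs.

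\begin{lemma}\label{lem_depth}
Let $X$ be a variety of degree $\Delta$ and dimension at most $k$. Suppose that the bodies have weights $w(S)\ge0$ with sum $n$, that $\pi(S_1,\ldots,S_q)\le w(S_1)\cdots w(S_q)$ for every tuple, and that $\sum_S\dep(z,\pi_S)\le h$ for every $z\in\R^d$. Then the total weight $m$ of $\pi$ satisfies
\[
m\le Bh^{1-\kappa/q}n^\kappa,
\]
where $B$ depends only on $d$, $\Delta$, $\dim X$, $q$ and $\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\dim X$, and then on the number of tuples of positive weight. Since $m\le n^q$, we have $m\le m^{1-\kappa/q}n^\kappa$. Thus, for $B\ge1$, the lemma holds whenever $m\le Bh$. This covers finite $X$, because the tuples with a given witness $x$ have weight at most $\sum_S\dep(x,\pi_S)\le h$.

Otherwise, apply Lemma~\ref{lem_partition} to the witnesses, weighted by $\pi$. The \emph{main parts} of a body $S$ are $s$ parts of largest $\pi_S$-measure, or all the parts if $u\le s$. By Lemma~\ref{lem_partition}(b), every other part $P_i$ satisfies
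\[
\pi_S(P_i)\le\sum_{z\in Z}\dep(z,\pi_S).
\]
Call a tuple \emph{exceptional} if its witness lies in $X_0$, or in a part that is not main for one of its bodies. Summing the last inequality over $S$ and $i$, we see that the tuples of the second kind weigh at most $u|Z|h$. By induction on the dimension, those of the first kind weigh at most $B'h^{1-\kappa/q}n^\kappa$, where $B'$ does not depend on $B$. Taking $B\ge4u|Z|+4B'$, we are done unless each kind weighs less than $m/4$.

In that case, let $m_i$ be the weight of the non-exceptional tuples with witness in $P_i$, and let $n_i$ be the weight of the bodies for which $P_i$ is main. Then $\sum m_i\ge m/2$ and $\sum n_i\le sn$. These tuples use only these bodies, and discarding the other tuples does not increase any depth. Since $m_i\le m/r<m$, induction gives $m_i\le Bh^{1-\kappa/q}n_i^\kappa$, and Observation~\ref{obs_sum} applies.
\end{proof}

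\begin{proof}[Proof of Theorem~\ref{thm_variety}(b)]
As before, we set aside the fewer than $p$ bodies that miss $X$, so that~\eqref{eq_seq} holds. Let $n=2pq$. In every sequence of $n$ members we can then find, greedily, $p$ disjoint groups of $q$ positions whose bodies meet in $X$. Fix such groups for each sequence.

Let $\rho$ be a probability distribution on $\cS$, and draw the $n$ terms of a sequence independently from $\rho$. Let $\pi^\rho(T)$ be the expected number of groups that spell the tuple $T$. The total weight of $\pi^\rho$ is $p$, and $\pi^\rho(S_1,\ldots,S_q)\le\prod_i n\rho(S_i)$. So Lemma~\ref{lem_depth}, with $w=n\rho$, gives a point $z$ with
\begin{equation}\label{eq_deep}
\sum_S\dep(z,\pi^\rho_S)=\Omega\bigl(p^{-(\kappa-1)q/(q-\kappa)}\bigr).
\end{equation}
The measure $\pi^\rho_S$ has total mass at most $n\rho(S)$, and its mass at each point is a polynomial in $\rho$ that is divisible by $\rho(S)$. Hence $\sigma^\rho_S=\pi^\rho_S/(n\rho(S))$ is a measure on $S$, of total mass at most $1$, that is defined and continuous for all $\rho$. Dividing~\eqref{eq_deep} by $n$, we find that for every $\rho$,
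\begin{equation}\label{eq_eps}
\max_z\sum_S\rho(S)\dep(z,\sigma^\rho_S)\ge\eps:=c\,p^{-\kappa(q-1)/(q-\kappa)},
\end{equation}
where $0<c<1$ is a constant.

Since the measures depend on $\rho$, we use a fixed point in place of linear-programming duality. There are finitely many witnesses, so the points $z$ give rise to finitely many different functions $(\rho,S)\mapsto\dep(z,\sigma_S^\rho)$, each continuous in $\rho$. Let $Y$ be a finite set of points that realizes them all. For distributions $\rho,\rho'$ on $\cS$ and $\nu$ on $Y$, put
\[
G_\rho(\rho',\nu)=\sum_{S\in\cS}\sum_{z\in Y}\rho'(S)\,\nu(z)\dep(z,\sigma^\rho_S).
\]
Map $(\rho,\nu)$ to the set of all pairs $(\rho',\nu')$ such that $\rho'$ minimizes $G_\rho(\cdot,\nu)$ and $\nu'$ maximizes $G_\rho(\rho,\cdot)$. This correspondence has nonempty convex values and a closed graph, so it has a fixed point $(\rho,\nu)$ by Kakutani's theorem~\cite{Kakutani}. There, the maximality of $\nu$ and~\eqref{eq_eps} give $G_\rho(\rho,\nu)\ge\eps$, and the minimality of $\rho$ gives
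\begin{equation}\label{eq_all}
\sum_{z\in Y}\nu(z)\dep(z,\sigma^\rho_S)\ge\eps\qquad\text{for every }S\in\cS.
\end{equation}

It remains to round $\nu$. Recall the $\eps$-net theorem~\cite{HW,KPW}: For a probability measure and a class of VC-dimension $v$, some $O((v/\eta)\log(2/\eta))$ points of the support meet every set of the class that has measure at least $\eta$.

Let $L=\lceil\log_2(2/\eps)\rceil$, and fix $S$. The points of depth at most $2^{-L}$ contribute at most $\eps/2$ to~\eqref{eq_all}. Splitting the other depths dyadically, we find a $t\in\{2,4,\ldots,2^L\}$ such that the points of depth more than $1/t$ have $\nu$-measure at least $t\eps/(4L)$. Choose $O(tL)$ points of $S$ that meet every closed halfspace of $\sigma^\rho_S$-measure more than $1/t$. Their convex hull $Q_S\subset S$ contains every point of depth more than $1/t$, and so $\nu(Q_S)\ge t\eps/(4L)$.

Kupavskii~\cite{Kupavskii} proved that the polytopes in $\R^d$ with at most $v$ vertices have VC-dimension $O(d^2v\log v)$. Thus the polytopes $Q_S$ that share a value of $t$ belong to a class of VC-dimension $O(tL^2)$, and they are pierced by
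\[
O\Bigl(tL^2\cdot\frac{L}{t\eps}\cdot L\Bigr)=O(L^4/\eps)
\]
points. There are $L$ values of $t$, so $\cS$ has a transversal of size $O(p+L^5/\eps)$. Taking $\kappa$ close enough to $k$ gives the stated bound.
\end{proof}

\subsection{Lower bounds}\label{sec_lower}

Every variety $X$ of dimension $k$ contains a smooth $k$-dimensional submanifold $M$. Take $n$ hyperplanes through a point of $M$, such that every $k$ of them meet $M$ transversally at that point. After a small generic perturbation, every $k$ of them still meet in $M$, and no $d+1$ have a common point. Intersect them with a large ball. The resulting bodies satisfy the $(k,k)$-condition in $X$, but need at least $n/d$ piercing points. So both parts of Theorem~\ref{thm_variety} fail for $q\le k$, and $\gdim X=k$.

Now repeat each of these bodies equally many times. As the number of copies grows, the $q$-tuples that use at most $k$ different bodies make up an $\Omega(n^{k-q})$-fraction of all tuples, and no point lies in more than a $d/n$-fraction of the family. Hence the exponent $1/(q-k)$ in part~(a) cannot be lowered.

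As for part~(b), its exponent is the product of $k$ and $(q-1)/(q-k)$. The second factor is a lower bound for $X=\R^k$, by Keller's theorem~\cite{Keller}. The first factor is needed up to a factor of two: For $k\ge2$, Bhore et al.~\cite{BBZ} construct point sets on a $k$-dimensional variety whose weak $\eps$-nets have size $\Omega(\eps^{-(k+1)/2})$. For $\eps=q/p$, the convex hulls of their subsets of density at least $\eps$ satisfy the $(p,q)$-condition in that variety.

\section{Conclusion}

Two questions remain open. First, for $k\ge2$ we have not determined the exponent in Theorem~\ref{thm_variety}(b). When $q=k+1$, its worst-case value lies between $k$ and $k^2$.

Second, for varieties, the fractional Helly theorem and the $(p,q)$-theorem have the same threshold. For an arbitrary set $X$ with $q\le\gdim X$, we have only ruled out the former, since the slices of a grid do not satisfy a $(p,q)$-condition with bounded $p$ when $q\ge2$. Is there a set for which the two thresholds differ?

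\begin{thebibliography}{99}

\bibitem{ABFK} N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J. Kleitman. Point selections and weak $\eps$-nets for convex hulls. \emph{Combin. Probab. Comput.}, 1:189--200, 1992.

\bibitem{AK} N.~Alon and D.~J. Kleitman. Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem. \emph{Adv. Math.}, 96:103--112, 1992.

\bibitem{AW} G.~Averkov and R.~Weismantel. Transversal numbers over subsets of linear spaces. \emph{Adv. Geom.}, 12:19--28, 2012.

\bibitem{BM} I.~B\'ar\'any and J.~Matou\v sek. A fractional Helly theorem for convex lattice sets. \emph{Adv. Math.}, 174:227--235, 2003.

\bibitem{BB} S.~Barone and S.~Basu. Refined bounds on the number of connected components of sign conditions on a variety. \emph{Discrete Comput. Geom.}, 47:577--597, 2012.

\bibitem{BBZ} S.~Bhore, R.~Browne, and D.~W. Zheng. Strong lower bounds for weak epsilon-nets. arXiv:2610.40982, 2026.

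\bibitem{BLN} B.~Bukh, P.-S. Loh, and G.~Nivasch. Classifying unavoidable Tverberg partitions. \emph{J. Comput. Geom.}, 8:174--205, 2017.

\bibitem{BMN} B.~Bukh, J.~Matou\v sek, and G.~Nivasch. Lower bounds for weak epsilon-nets and stair-convexity. \emph{Israel J. Math.}, 182:199--228, 2011.

\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{Eckhoff} J.~Eckhoff. A survey of the Hadwiger--Debrunner $(p,q)$-problem. In \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, pages 347--377. Springer, 2003.

\bibitem{ES} P.~Erd\H os and M.~Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica}, 3:181--192, 1983.

\bibitem{FG} P.~C. Fishburn and R.~L. Graham. Lexicographic Ramsey numbers. \emph{J. Combin. Theory Ser. A}, 62:280--298, 1993.

\bibitem{GN} S.~Govindarajan and G.~Nivasch. A variant of the Hadwiger--Debrunner $(p,q)$-problem in the plane. \emph{Discrete Comput. Geom.}, 54:637--646, 2015.

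\bibitem{GRS} R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer. \emph{Ramsey Theory}. Wiley, second edition, 1990.

\bibitem{GK} L.~Guth and N.~H. Katz. On the Erd\H os distinct distances problem in the plane. \emph{Ann. of Math.}, 181:155--190, 2015.

\bibitem{HD} H.~Hadwiger and H.~Debrunner. \"Uber eine Variante zum Hellyschen Satz. \emph{Arch. Math.}, 8:309--313, 1957.

\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{Kakutani} S.~Kakutani. A generalization of Brouwer's fixed point theorem. \emph{Duke Math. J.}, 8:457--459, 1941.

\bibitem{KL} M.~Katchalski and A.~Liu. A problem of geometry in $\R^n$. \emph{Proc. Amer. Math. Soc.}, 75:284--288, 1979.

\bibitem{Keller} C.~Keller. Improved lower bound on the Hadwiger--Debrunner numbers. arXiv:2611.29166, 2026.

\bibitem{KST} C.~Keller, S.~Smorodinsky, and G.~Tardos. Improved bounds on the Hadwiger--Debrunner numbers. \emph{Israel J. Math.}, 225:925--945, 2018.

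\bibitem{KPW} J.~Koml\'os, J.~Pach, and G.~Woeginger. Almost tight bounds for $\eps$-nets. \emph{Discrete Comput. Geom.}, 7:163--173, 1992.

\bibitem{Kupavskii} A.~Kupavskii. The VC-dimension of $k$-vertex $d$-polytopes. \emph{Combinatorica}, 40:869--874, 2020.

\bibitem{mat_DG} J.~Matou\v sek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{mat_VC} J.~Matou\v sek. Bounded VC-dimension implies a fractional Helly theorem. \emph{Discrete Comput. Geom.}, 31:251--255, 2004.

\bibitem{MW} J.~Matou\v sek and U.~Wagner. New constructions of weak $\eps$-nets. \emph{Discrete Comput. Geom.}, 32:195--206, 2004.

\bibitem{Por} A.~P\'or. Universality of vector sequences and universality of Tverberg partitions. arXiv:1805.07197, 2018.

\bibitem{Rubin2} N.~Rubin. An improved bound for weak epsilon-nets in the plane. \emph{J. ACM}, 69, 2022. arXiv:1808.02686.

\bibitem{Rubin} N.~Rubin. Stronger bounds for weak epsilon-nets in higher dimensions. arXiv:2104.12654.

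\end{thebibliography}

\end{document}
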